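\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\Cliq}{\mathrm{Cliq}(\Gamma)}

\begin{document}

\title[Quantum metrics on Hecke algebras by counting prefixes]{Quantum metrics on right-angled Iwahori--Hecke algebras by counting prefixes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Klisse and Perovi\'c proved that the word length filtration of a finite rank, right-angled Iwahori--Hecke algebra satisfies the Haagerup-type condition of Ozawa and Rieffel exactly when the commutation graph of the generators has no induced square. We give a short proof which uses no hyperbolic geometry. It rests on the observation that, without induced squares, a prefix of a given group element is determined by its length and its image in the abelianization. We also reprove their convergence theorem for $q\to1$, by an argument which gives continuity in the quantum Gromov--Hausdorff propinquity at every parameter.
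\end{abstract}

\maketitle

\section{Introduction}

The Iwahori--Hecke algebra $\mathbb{C}_q[W]$ of a Coxeter system $(W,S)$ is obtained from the group algebra by deforming the relations $s^2=e$. For positive parameters it acts on $\ell^2(W)$, and its norm closure is the Hecke C$^*$-algebra $C^*_{r,q}(W)$. Such completions occur in the $\ell^2$-cohomology of buildings \cite{Dymara06,Davis08} and have been studied most closely for right-angled systems \cite{Garncarek16,CKL21}.

Rieffel's compact quantum metric spaces \cite{Rieffel98,Rieffel04} provide a setting for metric questions about these algebras. Let $P_n$ be the projection of $\ell^2(W)$ onto the span of the elements of length $n$, and let $D_S:=\sum_n nP_n$. By a criterion of Ozawa and Rieffel \cite{OR05}, the seminorm $L_S^{(q)}(x):=\|[D_S,x]\|$ defines a compact quantum metric space once the blocks $P_ixP_j$ of homogeneous elements $x$ are uniformly controlled by $\|x\delta_e\|_2$. This is the \emph{Haagerup-type condition}. The purpose of this article is to give a simpler proof of the following theorem of Klisse and Perovi\'c \cite{KP25}. The notation is explained in Sections \ref{Sec:Prelim} and \ref{Sec:Haagerup}.

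\begin{introtheorem}[{Theorem \ref{Thm:Haagerup}}]\label{ThmA}
Let $(W,S)$ be a finite rank, right-angled Coxeter system with commutation graph $\Gamma$. If $\Gamma$ has no induced square, then
\[
\|P_ixP_j\|\leq KC_q\|x\delta_e\|_2
\]
for all multi-parameters $q$, all $i,j,n\in\mathbb{N}$ and all $x\in\chi_n(\mathbb{C}_q[W])$, where
\[
K:=2^{3\#S/2}\,\#\Cliq,\qquad C_q:=\max_{\gamma\in\Cliq}\prod_{s\in\gamma}|p_s(q)|.
\]
If $\Gamma$ has an induced square, then the Haagerup-type condition fails for every $q$.
\end{introtheorem}

The proof in \cite{KP25} has two substantial inputs. One is Moussong's hyperbolicity theorem \cite{Moussong88}. The other is a decomposition of the basis elements due to Caspers, Klisse and Larsen \cite[Proposition 2.6]{CKL21}, indexed by two integers and three cliques. The decomposition and the Cauchy--Schwarz inequality lead to a count of $7$-tuples, which is bounded using hyperbolicity.

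We invoke neither result. The only fact about $W$ that we need is that the reduced expressions of an element differ by commutations. Hyperbolicity and the count of tuples are replaced by a parity argument, which shows that an element has at most $2^{\#S}$ prefixes of each length (Lemma \ref{Lem:Prefix}). Of the decomposition we need only a coarse form, which we prove by sorting the factors of a product (Proposition \ref{Prop:Sort}). Each block $P_ixP_j$ then comes from one product of a row, a scalar matrix and a column for every clique, and the number of prefixes bounds all three factors. Factorizations of this kind are a standard route to Haagerup inequalities \cite{Haagerup78,Bozejko99,Buchholz99,RicardXu06,CKL21}; Jekel and Landry \cite{JL26} use Bo\.zejko's estimates to verify the Haagerup-type condition for $q$-Gaussian algebras.

Klisse and Perovi\'c also show that the resulting spaces converge in Latr\'emoli\`ere's propinquity \cite{Latremoliere16} as $q\to1$, and they ask about continuity at the other parameters \cite[Sections 4 and 5]{KP25}. The same tools recover their result and answer the question.

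\begin{introtheorem}[{Theorem \ref{Thm:Continuity}}]\label{ThmB}
If $\Gamma$ has no induced square, then $q\mapsto(C^*_{r,q}(W),L_S^{(q)})$ is continuous on all of $\mathbb{R}_{>0}^S$ for the quantum Gromov--Hausdorff propinquity.
\end{introtheorem}

Here we keep the bridge used in \cite{KP25}, as well as the plan of smoothing an element, changing the parameter and rescaling. The difference is that our smoothing map preserves every $\mathbb{C}_q[W]$, whereas the Schur multipliers of \cite{KP25} need not do so for $q\neq1$.

\vspace{3mm}

\noindent\emph{Structure}. Section \ref{Sec:Prelim} collects what we need about reduced words and quantum metrics. Theorem \ref{ThmA} is proved in Section \ref{Sec:Haagerup} and Theorem \ref{ThmB} in Section \ref{Sec:Continuity}. Section \ref{Sec:Final} comments on the scope of the method.

\section{Preliminaries}\label{Sec:Prelim}

\subsection{Graphs}

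Throughout, $\Gamma$ is a finite simplicial graph with vertex set $S$. We write $s\sim t$ if $s$ and $t$ are adjacent; in particular $s\not\sim s$. A \emph{clique} is a set of pairwise adjacent vertices, and $\Cliq$ is the set of all cliques, the empty one included. An \emph{induced square} consists of two pairs of distinct non-adjacent vertices $\{s,t\}$ and $\{s',t'\}$ such that each of $s,t$ is adjacent to each of $s',t'$.

\subsection{Coxeter Groups}\label{Sub:Coxeter}

The right-angled Coxeter group with commutation graph $\Gamma$ is
\[
W:=\langle S\mid s^2=e\text{ for }s\in S,\ st=ts\text{ for }s\sim t\rangle .
\]
Its word length is denoted by $|\cdot|$. \emph{A dot between group elements indicates that lengths add}: thus $\bw=\ba\cdot\bb$ means that $\bw=\ba\bb$ and $|\bw|=|\ba|+|\bb|$. In this case $\ba$ is a \emph{prefix} of $\bw$. We identify a clique with the product of its elements.

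A \emph{swap} interchanges two consecutive letters $s\sim t$ of a word. By the word property of Matsumoto and Tits \cite[Theorem 3.3.1]{BB05}, any two reduced expressions of an element $\bw$ are connected by swaps. Hence the number $|\bw|_s$ of occurrences of $s$ in such an expression is well defined.

Fix a reduced expression $\bw=s_1\ldots s_n$. Call $I\subseteq\{1,\ldots,n\}$ \emph{initial} if
\begin{equation}\label{eq:Initial}
i<j,\quad i\notin I,\quad j\in I\qquad\Longrightarrow\qquad s_i\sim s_j,
\end{equation}
and let $\bw_I$ be the product of the $s_i$, $i\in I$, in increasing order. Condition \eqref{eq:Initial} says exactly that swaps can bring the letters at the positions $I$ to the front. By the word property, $I\mapsto\bw_I$ therefore maps the initial sets onto the prefixes of $\bw$, and $\bw=\bw_I\cdot\bw_{I^c}$. The map is also injective, since $I$ consists of the first $|\bw_I|_s$ occurrences of each letter $s$. This is the usual description of prefixes in trace theory \cite{Traces95}. Note that unions of initial sets are initial.

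Let $F(\bw):=\{s\in S\mid|s\bw|<|\bw|\}$ be the set of \emph{first letters} of $\bw$, that is, of its prefixes of length one. By the above, $s\in F(\bw)$ if and only if $s$ occurs in $s_1\ldots s_n$ and is adjacent to all letters preceding its first occurrence. Consequently:
\begin{itemize}
\item[(F1)] $F(\bw)$ is a clique, and each of its subsets is a prefix of $\bw$.
\item[(F2)] If $s\sim t$, then $s\in F(\bw)$ if and only if $s\in F(t\bw)$.
\end{itemize}
The mirror statements hold for \emph{last letters}.

\subsection{Compact Quantum Metric Spaces}\label{Sub:CQMS}

Let $\mathfrak{A}$ be a unital C$^*$-algebra and let $L$ be a densely defined seminorm on its self-adjoint part, with kernel $\mathbb{R}1$ and unit ball $\mathcal{L}_1(L)$. The pair $(\mathfrak{A},L)$ is a \emph{compact quantum metric space}, and $L$ is a \emph{Lip-norm}, if the metric $\sup_{x\in\mathcal{L}_1(L)}|\varphi(x)-\psi(x)|$ induces the weak$^*$-topology on the state space.

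The \emph{quantum Gromov--Hausdorff propinquity} $\Lambda$ compares spaces whose Lip-norms are lower semi-continuous and satisfy the Leibniz inequality. We use one consequence of its definition \cite[Sections 3 and 4]{Latremoliere16}: if $\mathfrak{A}$ and $\mathfrak{A}'$ are unital C$^*$-subalgebras of $\mathcal{B}(\mathcal{H})$, then
\begin{equation}\label{eq:Bridge}
\Lambda\big((\mathfrak{A},L),(\mathfrak{A}',L')\big)\leq\mathrm{Haus}\big(\mathcal{L}_1(L),\mathcal{L}_1(L')\big),
\end{equation}
with the Hausdorff distance taken in operator norm. Indeed, the bridge formed by the two inclusions and the pivot $1$ has height zero, and its reach is the right-hand side.

A Leibniz Lip-norm given on a dense subalgebra need not be lower semi-continuous when extended by $\infty$. Inside $\Lambda$ it is always understood to be replaced by its closure, whose unit ball is the norm closure of $\mathcal{L}_1(L)$. This preserves the Leibniz inequality, the metric on the state space and the right-hand side of \eqref{eq:Bridge}.

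\section{Right-Angled Hecke Algebras as Compact Quantum Metric Spaces}\label{Sec:Haagerup}

Distinct generators of $W$ are not conjugate, so a \emph{multi-parameter} is any $q\in\mathbb{R}_{>0}^S$. For $s\in S$ and $\gamma\in\Cliq$ put
\[
p_s(q):=\frac{q_s-1}{\sqrt{q_s}},\qquad p_\gamma(q):=\prod_{s\in\gamma}p_s(q),\qquad C_q:=\max_{\gamma\in\Cliq}|p_\gamma(q)|\geq1 .
\]
Let $\lambda$ be the left regular representation on $\ell^2(W)$. Let $Q_s$ be the projection onto the closed span of the $\delta_\bw$ with $s\in F(\bw)$, and let $Q_\gamma:=\prod_{s\in\gamma}Q_s$. The \emph{Iwahori--Hecke algebra} $\mathbb{C}_q[W]\subseteq\mathcal{B}(\ell^2(W))$ is the $*$-algebra with basis
\[
T_\bw^{(q)}:=T_{s_1}^{(q)}\cdots T_{s_n}^{(q)}\quad(\bw=s_1\ldots s_n\text{ reduced}),\qquad\text{where }T_s^{(q)}:=\lambda_s+p_s(q)Q_s .
\]
This is the normalization of \cite{Garncarek16,KP25}. We have $T_\ba^{(q)}\delta_\bb=\delta_{\ba\bb}$ whenever $|\ba\bb|=|\ba|+|\bb|$. In particular, $x=\sum_\bw x(\bw)T_\bw^{(q)}$ satisfies $x\delta_e=\sum_\bw x(\bw)\delta_\bw$. We set $\chi_n(x):=\sum_{|\bw|=n}x(\bw)T_\bw^{(q)}$. The seminorm $L_S^{(q)}(x)=\|[D_S,x]\|$ is defined on the self-adjoint part of $\mathbb{C}_q[W]$.

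A bounded operator has \emph{degree} $d\in\mathbb{Z}$ if it maps the range of each $P_j$ into that of $P_{j+d}$, where $P_j:=0$ for $j<0$. If $z$ is a finite sum of such operators, we denote its component of degree $d$ by $E_d(z)$. Then
\begin{equation}\label{eq:Degree}
P_izP_j=P_iE_{i-j}(z)P_j,\qquad[D_S,z]=\sum_{d}d\,E_d(z).
\end{equation}

\subsection{The Haagerup-type Condition}

From now on $K:=2^{3\#S/2}\,\#\Cliq$.

\begin{theorem}\label{Thm:Haagerup}
Let $q\in\mathbb{R}_{>0}^S$.
\begin{enumerate}
\item If $\Gamma$ has no induced square, then $\|P_ixP_j\|\leq KC_q\|x\delta_e\|_2$ for all $i,j,n\in\mathbb{N}$ and $x\in\chi_n(\mathbb{C}_q[W])$.
\item If $\Gamma$ has an induced square, then the quotients $\|P_ixP_j\|/\|x\delta_e\|_2$ with $i,j,n\in\mathbb{N}$ and $0\neq x\in\chi_n(\mathbb{C}_q[W])$ are unbounded.
\end{enumerate}
\end{theorem}

The hypothesis in (1) enters only through the next lemma.

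\begin{lemma}\label{Lem:Prefix}
If $\Gamma$ has no induced square, then every $\bw\in W$ has at most $2^{\#S}$ prefixes of any given length.
\end{lemma}

\begin{proof}
We show that a prefix $\ba$ of given length is determined by the parities of the numbers $|\ba|_s$, $s\in S$. Fix a reduced expression $\bw=s_1\ldots s_n$, and suppose that $I\neq J$ are initial sets of the same size with the same parities. Then $I\setminus J$ and $J\setminus I$ are both non-empty.

By \eqref{eq:Initial}, every letter at a position in $I\setminus J$ is adjacent to every letter at a position in $J\setminus I$, whichever comes first. In particular the two sets have no letter in common, so each letter occurs an even number of times in $I\setminus J$. Choose $i<j$ in $I\setminus J$ with $s_i=s_j$. As the word is reduced, some $s_h$ with $i<h<j$ does not commute with this letter. By \eqref{eq:Initial}, $j\in I$ forces $h\in I$, and $i\notin J$ forces $h\notin J$. Thus $I\setminus J$ carries two non-commuting letters. By symmetry so does $J\setminus I$, and these four letters form an induced square, a contradiction.
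\end{proof}

For $\ba\in W$ define the \emph{creation operator} $A_\ba$ by $A_\ba\delta_\bw:=\delta_{\ba\bw}$ if $|\ba\bw|=|\ba|+|\bw|$ and $A_\ba\delta_\bw:=0$ otherwise. Then $A_{\ba\cdot\bb}=A_\ba A_\bb$, and $A_\ba A_\ba^*$ projects onto the closed span of the $\delta_\bw$ for which $\ba$ is a prefix of $\bw$. For $s\in S$,
\[
A_s=Q_s\lambda_s,\qquad T_s^{(q)}=A_s+p_s(q)Q_s+A_s^* .
\]
If $s\sim t$, then by (F2) each of $A_s,Q_s,A_s^*$ commutes with each of $A_t,Q_t,A_t^*$. If $s\neq t$ and $s\not\sim t$, then $Q_sQ_t=0$ by (F1). These two rules give the following coarse form of \cite[Proposition 2.6]{CKL21}.

\begin{proposition}\label{Prop:Sort}
For every $\bw\in W$ there is a set $\mathcal{T}(\bw)$ of triples $(\ba,\gamma,\bb)\in W\times\Cliq\times W$ with $\bw=\ba\cdot\gamma\cdot\bb^{-1}$ such that, for all $q$,
\[
T_\bw^{(q)}=\sum_{(\ba,\gamma,\bb)\in\mathcal{T}(\bw)}p_\gamma(q)\,A_\ba Q_\gamma A_\bb^* .
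\]
\end{proposition}

\begin{proof}
Fix a reduced expression $\bw=s_1\ldots s_n$ and expand $T_{s_1}^{(q)}\cdots T_{s_n}^{(q)}$ into $3^n$ monomials $X_1\cdots X_n$ with $X_i\in\{A_{s_i},Q_{s_i},A_{s_i}^*\}$. Each factor $Q_s$ contributes the coefficient $p_s(q)$.

Consider a non-zero monomial in which a factor $X\in\{Q_s,A_s^*\}$ is directly followed by a factor $Y\in\{A_t,Q_t\}$. Then $XY=XQ_sQ_tY$, and $s\neq t$ because the word is reduced. Hence $s\sim t$. We may therefore interchange $X$ and $Y$ without changing the operator, and the underlying word remains a reduced expression of $\bw$. Repeating this, we move all creation operators to the left and all their adjoints to the right. The same move permutes the projections in the middle arbitrarily, so their letters form a clique $\gamma$. The monomial thus equals $A_\ba Q_\gamma A_\bb^*$ with $\bw=\ba\cdot\gamma\cdot\bb^{-1}$, and its coefficient is $p_\gamma(q)$.

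No triple arises twice. Indeed, factors with the same letter were never interchanged. So in the original monomial the first $|\ba|_s$ occurrences of $s$ carry $A_s$, the last $|\bb|_s$ carry $A_s^*$, and any other carries $Q_s$.
\end{proof}

We state the main estimate for arbitrary coefficients in place of $p_\gamma(q)$, so that it also applies to differences $T_\bw^{(q)}-T_\bw^{(q')}$.

\begin{lemma}\label{Lem:Estimate}
Suppose that $\Gamma$ has no induced square. Let $n\in\mathbb{N}$, let $f(\bw)$ and $c_\gamma$ be complex numbers, and put
\[
z:=\sum_{|\bw|=n}f(\bw)\sum_{(\ba,\gamma,\bb)\in\mathcal{T}(\bw)}c_\gamma\,A_\ba Q_\gamma A_\bb^* .
\]
Then $\|E_d(z)\|\leq K\|f\|_2\max_\gamma|c_\gamma|$ for all $d\in\mathbb{Z}$, and $E_d(z)=0$ for $|d|>n$.
\end{lemma}

\begin{proof}
The operator $A_\ba Q_\gamma A_\bb^*$ has degree $|\ba|-|\bb|\in[-n,n]$. Fix $d$ and $\gamma$. In the corresponding terms of $E_d(z)$, if there are any, the lengths $k=|\ba|$ and $l=|\bb|$ are determined by $k-l=d$ and $k+l=n-|\gamma|$. These terms add up to
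\[
c_\gamma\sum_{|\ba|=k,\,|\bb|=l}M_{\ba,\bb}\,A_\ba Q_\gamma A_\bb^*=c_\gamma\,R_k(M\otimes Q_\gamma)R_l^* .
\]
Here $R_k$ is the row $(A_\ba)_{|\ba|=k}$, and $M$ is a scalar matrix whose entry $M_{\ba,\bb}$ is $f(\bw)$ if $(\ba,\gamma,\bb)\in\mathcal{T}(\bw)$ for $\bw=\ba\gamma\bb^{-1}$, and zero otherwise.

The operator $R_kR_k^*=\sum_{|\ba|=k}A_\ba A_\ba^*$ is diagonal, and its entry at $\bv$ is the number of prefixes of $\bv$ of length $k$. Lemma \ref{Lem:Prefix} gives $\|R_k\|,\|R_l\|\leq2^{\#S/2}$. Likewise, each $\bw$ contributes at most $2^{\#S}$ entries to $M$, since $\ba$ is a prefix of $\bw$ of length $k$ and determines $\bb$. Hence $\|M\|\leq\|M\|_{\mathrm{HS}}\leq2^{\#S/2}\|f\|_2$. Now multiply the three bounds and sum over $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Haagerup}]
\emph{About (1)}: By Proposition \ref{Prop:Sort}, Lemma \ref{Lem:Estimate} applies to $z=x$ with $f(\bw)=x(\bw)$ and $c_\gamma=p_\gamma(q)$. The claim follows from \eqref{eq:Degree}.

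\smallskip

\emph{About (2)}: As in \cite{KP25}, we use a copy of $\mathbb{Z}^2$. Let $\{s,t\},\{s',t'\}$ be an induced square and put $\bg_{k,l}:=(st)^k(s't')^l$ for $k,l\in\mathbb{N}$. Sending all other generators to $e$ maps $W$ onto a product of two infinite dihedral groups, which shows that the $\bg_{k,l}$ are distinct and that $|\bg_{k,l}|=2(k+l)$. Therefore $T^{(q)}_{\bg_{k,l}}\delta_{\bg_{k',l'}}=\delta_{\bg_{k+k',l+l'}}$.

Let $x:=\sum_{k+l=m}T^{(q)}_{\bg_{k,l}}\in\chi_{2m}(\mathbb{C}_q[W])$ and $\xi:=x\delta_e$, so that $\|\xi\|_2^2=m+1$. The vector $x\xi$ is supported on $2m+1$ elements of length $4m$, and its coefficients add up to $(m+1)^2$. By the Cauchy--Schwarz inequality,
\[
\frac{\|P_{4m}xP_{2m}\|}{\|x\delta_e\|_2}\geq\frac{\|x\xi\|_2}{m+1}\geq\frac{m+1}{\sqrt{2m+1}}\longrightarrow\infty .\qedhere
\]
\end{proof}

\subsection{The Quantum Metric Structure}

Ozawa and Rieffel consider a unital $*$-algebra with a $*$-filtration $\mathbb{C}1=\mathcal{A}_0\subseteq\mathcal{A}_1\subseteq\cdots$ by finite-dimensional subspaces, acting boundedly on the GNS-space of a faithful state, and the projections $P_n$ onto $\mathcal{A}_n\ominus\mathcal{A}_{n-1}$. They prove that $x\mapsto\|[\sum_nnP_n,x]\|$ is a Lip-norm if there is a constant $C$ with $\|P_ixP_j\|\leq C\|x\|_2$ for all $i,j,n$ and $x\in\mathcal{A}_n\ominus\mathcal{A}_{n-1}$ \cite[Main Theorem 1.2]{OR05}. Take $\mathcal{A}_n=\mathrm{Span}\{T_\bw^{(q)}\mid|\bw|\leq n\}$ and the vector state of $\delta_e$. As in \cite{KP25}, we obtain the following.

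\begin{corollary}\label{Cor:CQMS}
If $\Gamma$ has no induced square, then $(C^*_{r,q}(W),L_S^{(q)})$ is a compact quantum metric space for every $q\in\mathbb{R}_{>0}^S$.
\end{corollary}

\section{Continuity in the Deformation Parameter}\label{Sec:Continuity}

\subsection{Radial Multipliers}

For $0<r<1$ define $\Phi_r\colon\mathbb{C}_q[W]\to\mathbb{C}_q[W]$ by $\Phi_r(x):=\sum_nr^n\chi_n(x)$. No assumption on $\Gamma$ is needed in this subsection.

\begin{proposition}\label{Prop:Radial}
We have $\|[D_S,\Phi_r(x)]\|\leq\|[D_S,x]\|$ for all $x\in\mathbb{C}_q[W]$.
\end{proposition}

The idea is to extend $\Phi_r$ to a contraction which also acts on the commutators. On the algebra generated by the $A_s$, our extension is a graph product of completely positive maps on $2\times2$ matrices, in the sense of \cite{CF17,Borst24}. We construct it directly, by a formula modelled on Popescu's Poisson transform \cite{Popescu99}; for free products see also \cite{HM12}.

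\begin{proof}
By Proposition \ref{Prop:Sort} and \eqref{eq:Degree}, $[D_S,T_\bw^{(q)}]$ is a linear combination of operators $A_\ba Q_\gamma A_\bb^*$ with $\bw=\ba\cdot\gamma\cdot\bb^{-1}$. It suffices to find a linear contraction $\Psi$ of $\mathcal{B}(\ell^2(W))$ which multiplies each such operator by $r^{|\ba|+|\gamma|+|\bb|}$, for then $[D_S,\Phi_r(x)]=\Psi([D_S,x])$.

For $\bu\in W$ and $\sigma\subseteq F(\bu)$, define $V_{\bu,\sigma}\delta_\bw:=r^{|\bv|}\delta_{\bv\sigma}$ if $\bw=\bv\cdot\bu$ for some $\bv$, and $V_{\bu,\sigma}\delta_\bw:=0$ otherwise. In the first case $\bv\sigma=\bv\cdot\sigma$ is a prefix of $\bw$, by (F1). Put
\[
\Psi(z):=\sum_{\bu\in W}\sum_{\sigma\subseteq F(\bu)}r^{|\sigma|}(1-r)^{\#F(\bu)}\,V_{\bu,\sigma}^*\,z\,V_{\bu,\sigma}.
\]

\emph{Claim 1.} $\Psi(Q_\gamma)=r^{|\gamma|}Q_\gamma$ for every clique $\gamma$.

All summands of $\Psi(Q_\gamma)$ are diagonal. The entry at $\bw$ is the sum of the numbers
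\begin{equation}\label{eq:Weight}
r^{2|\bv|+|\sigma|}(1-r)^{\#F(\bu)}
\end{equation}
over all factorizations $\bw=\bv\cdot\bu$ and all $\sigma\subseteq F(\bu)$ with $\gamma\subseteq F(\bv\sigma)$. To evaluate it, colour the positions of a reduced expression of $\bw$ independently green, yellow or red, with probabilities $r^2$, $r(1-r)$ and $1-r$. Let $I$ be the largest green initial set, let $\bv:=\bw_I$ and $\bu:=\bw_{I^c}$, and let $\sigma$ consist of the yellow first letters of $\bu$.

The first letters of $\bw_{I^c}$ sit at the positions $j\notin I$ for which $I\cup\{j\}$ is initial, and every initial set $J\supsetneq I$ contains such a position, namely $\min(J\setminus I)$. So a given outcome $(\bv,\bu,\sigma)$ occurs exactly when the positions of $\bv$ are green, those of $\sigma$ are yellow, and those of $F(\bu)\setminus\sigma$ are red. This has probability \eqref{eq:Weight}. The entry at $\bw$ is thus the probability that $\gamma\subseteq F(\bv\sigma)$. Now $F(\bv\sigma)\subseteq F(\bw)$, and a first letter of $\bw$ lies in $\bv$ if it is green, in $\sigma$ if it is yellow, and in neither if it is red. Hence the probability is $r^{|\gamma|}$ if $\gamma\subseteq F(\bw)$ and zero otherwise, which proves the claim.

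For $\gamma=\emptyset$ we get $\Psi(1)=1$. So the series defining $\Psi(z)$ converges strongly, and $\Psi$ is unital and completely positive, hence contractive.

\smallskip

\emph{Claim 2.} If $|\ba\gamma\bb^{-1}|=|\ba|+|\gamma|+|\bb|$, then every $V=V_{\bu,\sigma}$ satisfies
\[
V^*A_\ba Q_\gamma A_\bb^*V=r^{|\ba|+|\bb|}A_\ba V^*Q_\gamma VA_\bb^* .
\]

We compare the coefficients $\langle\,\cdot\,\delta_\bw,\delta_{\bw'}\rangle$. On the left we get $r^{|\bv|+|\bv'|}$ if there are $\bv,\bv',\bc$ with
\begin{equation}\label{eq:Left}
\bw=\bv\cdot\bu,\quad\bw'=\bv'\cdot\bu,\quad\bv\sigma=\bb\cdot\bc,\quad\bv'\sigma=\ba\cdot\bc,\quad\gamma\subseteq F(\bc),
\end{equation}
and zero otherwise. On the right we get $r^{|\ba|+|\bb|+2|\by|}$ if there is $\by$ with
\begin{equation}\label{eq:Right}
\bw=\bb\cdot\by\cdot\bu,\quad\bw'=\ba\cdot\by\cdot\bu,\quad\gamma\subseteq F(\by\sigma),
\end{equation}
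and zero otherwise. If \eqref{eq:Right} holds, then so does \eqref{eq:Left}, with $\bv=\bb\by$, $\bv'=\ba\by$ and $\bc=\by\sigma$, and the two values agree.

Conversely, assume \eqref{eq:Left}. Each $s\in\sigma$ is a last letter of both $\bb\cdot\bc$ and $\ba\cdot\bc$. If $s$ did not occur in $\bc$, it would be a last letter of both $\ba$ and $\bb$, and it would be adjacent to all letters of $\bc$, including those of $\gamma$. Then $\ba\gamma\bb^{-1}=(\ba s)\gamma(\bb s)^{-1}$ would be shorter than assumed. So every $s\in\sigma$ occurs in $\bc$, and is therefore a last letter of $\bc$. By the mirror image of (F1), $\bc=\by\cdot\sigma$ for some $\by$. Hence $\bv=\bb\cdot\by$ and $\bv'=\ba\cdot\by$, which gives \eqref{eq:Right}.

\smallskip

Together the claims give $\Psi(A_\ba Q_\gamma A_\bb^*)=r^{|\ba|+|\bb|}A_\ba\Psi(Q_\gamma)A_\bb^*=r^{|\ba|+|\gamma|+|\bb|}A_\ba Q_\gamma A_\bb^*$.
\end{proof}

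To compare $x$ with $\Phi_r(x)$ we use a version of the tail estimate in \cite[Section 2]{OR05}.

\begin{lemma}\label{Lem:Tail}
For $z\in\mathbb{C}_q[W]$ and every integer $m\geq1$,
\[
\|z\|\leq3m\max_d\|E_d(z)\|+\sqrt{2/m}\,\|[D_S,z]\| .
\]
\end{lemma}

\begin{proof}
Let $\xi$ be a unit vector. Parseval's identity, applied to the function $\theta\mapsto e^{i\theta D_S}[D_S,z]e^{-i\theta D_S}\xi=\sum_dd\,e^{id\theta}E_d(z)\xi$, gives $\sum_dd^2\|E_d(z)\xi\|_2^2\leq\|[D_S,z]\|^2$. Since $\sum_{|d|>m}d^{-2}\leq2/m$, the Cauchy--Schwarz inequality bounds $\sum_{|d|>m}\|E_d(z)\xi\|_2$ by the second term. There are $2m+1\leq3m$ other components.
\end{proof}

\subsection{Continuity at Every Parameter}

The Lip-norms of Corollary \ref{Cor:CQMS} satisfy the Leibniz inequality, because $[D_S,\cdot\,]$ is a derivation. With the convention of Subsection \ref{Sub:CQMS}, we may therefore compare them in the propinquity. Put $C_{q,q'}:=\max_{\gamma\in\Cliq}|p_\gamma(q)-p_\gamma(q')|$.

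\begin{theorem}\label{Thm:Continuity}
Suppose that $\Gamma$ has no induced square. For all $q,q'\in\mathbb{R}_{>0}^S$ and all integers $m\geq2$,
\[
\Lambda\big((C^*_{r,q}(W),L_S^{(q)}),(C^*_{r,q'}(W),L_S^{(q')})\big)\leq21K^2\max\{C_q,C_{q'}\}\big(m^{-1/2}+m^6C_{q,q'}\big).
\]
In particular, the left-hand side tends to zero as $q'\to q$.
\end{theorem}

\begin{proof}
By \eqref{eq:Bridge} and symmetry, it suffices to approximate a given $x\in\mathcal{L}_1(L_S^{(q)})$ by an element of $\mathcal{L}_1(L_S^{(q')})$. Both sets are invariant under adding real scalars, so we may assume that $x(e)=0$. The numbers $\nu_n:=\|\chi_n(x)\delta_e\|_2$ satisfy
\begin{equation}\label{eq:Sobolev}
\sum_{n\geq1}n^2\nu_n^2=\|[D_S,x]\delta_e\|_2^2\leq1 .
\end{equation}
Let $r:=1-m^{-3}$, $y:=\Phi_r(x)$ and $y':=\sum_\bw r^{|\bw|}x(\bw)T_\bw^{(q')}$. Then $y'$ is self-adjoint, since $x(\bw^{-1})=\overline{x(\bw)}$. By Proposition \ref{Prop:Radial}, $\|[D_S,y]\|\leq1$.

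\smallskip

\emph{Smoothing.} We have $1-r^n\leq\min\{nm^{-3},1\}$. So Lemma \ref{Lem:Estimate}, the Cauchy--Schwarz inequality and \eqref{eq:Sobolev} give, for every $d$,
\begin{align*}
\|E_d(x-y)\|&\leq KC_q\sum_{n\geq1}(1-r^n)\nu_n\\
&\leq KC_q\Big(\sum_{n\geq1}\min\{m^{-6},n^{-2}\}\Big)^{1/2}\leq\sqrt2\,KC_q\,m^{-3/2}.
\end{align*}
As $\|[D_S,x-y]\|\leq2$ and $KC_q\geq1$, Lemma \ref{Lem:Tail} yields $\|x-y\|\leq8KC_q\,m^{-1/2}$. In the same way $\|E_d(y)\|\leq KC_q\pi/\sqrt6$, and the case $m=1$ of Lemma \ref{Lem:Tail} yields $\|y\|\leq6KC_q$.

\smallskip

\emph{Changing the parameter.} Apply Lemma \ref{Lem:Estimate} with $c_\gamma=p_\gamma(q)-p_\gamma(q')$. The words of length $n\geq1$ contribute to $y-y'$ only in the at most $3n$ degrees $d$ with $|d|\leq n$. Each contribution has norm at most $KC_{q,q'}r^n\nu_n\leq KC_{q,q'}r^n/n$. By \eqref{eq:Degree}, both $\|y-y'\|$ and $\|[D_S,y-y']\|$ are therefore at most
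\[
3KC_{q,q'}\sum_{n\geq1}nr^n\leq3KC_{q,q'}\,m^6=:\eta .
\]

\emph{Rescaling.} It follows that $(1+\eta)^{-1}y'\in\mathcal{L}_1(L_S^{(q')})$, and
\[
\|x-(1+\eta)^{-1}y'\|\leq\|x-y\|+\eta\|y\|+\|y-y'\|\leq8KC_q\,m^{-1/2}+7KC_q\,\eta .
\]
This proves the inequality. For the last assertion, let $q'\to q$ and then $m\to\infty$.
\end{proof}

\section{Final Remarks}\label{Sec:Final}

\subsection{The Haagerup-type Condition}

Klisse and Perovi\'c expect the Haagerup-type condition to hold for all word-hyperbolic Coxeter groups \cite[Section 5]{KP25}. Our argument does not settle this. Both Lemma \ref{Lem:Prefix} and Proposition \ref{Prop:Sort} use that every braid relation is a commutation.

\subsection{The Modulus of Continuity}

Choosing $m$ of order $C_{q,q'}^{-2/13}$ in Theorem \ref{Thm:Continuity} shows that the dependence on $q$ is locally H\"older continuous with exponent $1/13$. We have made no attempt to optimize this exponent or the constant $K$.

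\end{document}
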